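\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\Tr{\mathrm{Tr}\,}
\def\HS{\mathrm{HS}}
\def\diag{\mathrm{Diag}}
\def\eps{\varepsilon}
\def\MM{\mathfrak{M}}

\begin{document}

\centerline{\LARGE\bf A short proof of completeness}
\bigskip
\centerline{\LARGE\bf for Riemannian metrics related to means}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A mean $M$ of two positive numbers and a real exponent $\theta$ determine a Riemannian
metric on the positive definite matrices through the kernel $\phi=M^\theta$. Hiai and Petz
showed that this metric is complete exactly when $\theta=2$. Their argument differentiates
eigenvalues and eigenvectors along an arbitrary curve. Here it is replaced by a one-line
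estimate for the derivative of $\Tr(D+D^{-1})$, and no perturbation theory is needed. The
method also decides completeness for every kernel metric: the integral of
$\phi(x,x)^{-1/2}$ has to diverge both at $0$ and at $\infty$.

\bigskip\noindent
{\it AMS classification:} 15A45; 15B48; 53B21; 53C22

\medskip\noindent
{\it Keywords:} positive definite matrix; kernel metric; symmetric homogeneous mean;
complete Riemannian manifold; geodesic distance; trace function
\end{abstract}

\section*{Introduction}

Let $\bH_n$ be the real vector space of $n\times n$ Hermitian matrices with the norm
$\|H\|_\HS:=(\Tr H^2)^{1/2}$, and let $\bP_n$ be the open cone of its positive definite
elements. By a {\it kernel} we mean a smooth symmetric function
$\phi:(0,\infty)^2\to(0,\infty)$. Hiai and Petz \cite{HP1} attached to each kernel the
Riemannian metric
\begin{equation}\label{F-0.1}
K_D^\phi(H,K):=\sum_{i,j}\frac{\Tr P_iHP_jK}{\phi(\lambda_i,\lambda_j)},
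\qquad D\in\bP_n,\ H,K\in\bH_n,
\end{equation}
where $P_i$ is the spectral projection of $D$ for the eigenvalue $\lambda_i$. They
concentrated on $\phi=M^\theta$ with $\theta\in\bR$ and $M$ in the class $\MM_0$ of
{\it smooth symmetric homogeneous means}. These are the kernels which are non-decreasing in
each variable and satisfy
$$
M(cx,cy)=cM(x,y),\qquad\min\{x,y\}\le M(x,y)\le\max\{x,y\}\qquad(c,x,y>0).
$$
For instance, $\theta=0$ gives the Euclidean metric, and the symmetric monotone metrics of
quantum information occur at $\theta=1$. At $\theta=2$ the logarithmic mean gives the
log-Euclidean metric, and the geometric mean gives the {\it Fisher-Rao metric}
$g_D(H,K):=\Tr D^{-1}HD^{-1}K$.

Four theorems are announced in the introduction of \cite{HP1}. Three of them, on pull-backs
and on comparison of distances, rest on comparing two inner products at one foot point. The
fourth, \cite[Theorem 3.1]{HP1}, is global: {\it $(\bP_n,K^{M^\theta})$ is complete if and
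only if $\theta=2$.} We regard it as the main theorem. Thanwerdas and Pennec count it among
the key results on kernel metrics, see \cite[Proposition 4.1]{TP1} and
\cite[Theorem 2.1]{TP2}.

The substance of the theorem is the completeness for $\theta=2$. The proof in \cite{HP1}
first computes the exact distance from a matrix to the identity $I$. For this an arbitrary
$C^1$ curve is diagonalized, and its eigenvalues and eigenvectors are differentiated away
from the points where eigenvalues branch. This step calls for perturbation theory, and it is
delicate even for smooth curves (Example \ref{E-2.2}). The same technique was applied to
commuting pairs of matrices in \cite[Theorem 1.1]{HP2}. Nakagawa \cite{Na} recently found a
counterexample to that formula and gave a corrected statement, whose proof keeps the
technique. We know of no earlier proof of the completeness theorem that avoids it.

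Completeness does not require the exact distance. By a classical criterion of Gordon
\cite{Go}, any proper function with bounded gradient will do. Our observation is that
$$
D\longmapsto\log\Tr(D+D^{-1})
$$
is such a function for all the means at once, and that checking this takes only the
derivative of the matrix inverse. From \cite{HP1} we keep the idea of discarding the
off-diagonal entries of a tangent vector.

Section 1 fixes the notation, and Section 2 contains the whole proof (Theorem \ref{T-2.1}).
The other two sections are complements. In Section 3 a second trace function yields the
distance to $I$ and a completeness criterion for arbitrary kernels (Theorem \ref{T-3.1}). In
Section 4 the dilations used in Section 2 shorten the classification of pull-back metrics
(Theorem \ref{T-4.1}).

\section{Kernel metrics and geodesic distance}

Write $\|H\|_D:=K_D^\phi(H,H)^{1/2}$. Whenever a foot point $D$ is fixed,
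$\lambda_1,\dots,\lambda_n$ are its eigenvalues with multiplicities, and $H_{ij}$ are the
entries of $H$ in a corresponding orthonormal eigenbasis. Then \eqref{F-0.1} becomes
\begin{equation}\label{F-1.1}
\|H\|_D^2=\sum_{i,j=1}^n\frac{|H_{ij}|^2}{\phi(\lambda_i,\lambda_j)}.
\end{equation}
A $C^1$ curve $\gamma:[0,1]\to\bP_n$ has {\it length}
$\int_0^1\|\gamma'(t)\|_{\gamma(t)}\,dt$. The infimum of the lengths of curves from $A$ to
$B$ is the {\it geodesic distance} $\delta_\phi(A,B)$, and a curve attaining it is a
{\it geodesic shortest curve}. The manifold is {\it complete} if every
$\delta_\phi$-Cauchy sequence converges.

As in \cite{HP1}, two textbook facts on connected Riemannian manifolds are taken for granted
\cite[Chapter IV, \S\S3--4]{KN}:
\begin{itemize}
\item[(A)] The geodesic distance is a metric, and it induces the topology of the manifold.
\item[(B)] (Hopf-Rinow) If this metric is complete, then every two points are joined by a
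geodesic shortest curve.
\end{itemize}

For a real $C^1$ function $u$ on $\bP_n$ put $du_D(H):=\frac{d}{dt}u(D+tH)\big|_{t=0}$.
Integrating $(u\circ\gamma)'$ along the curves $\gamma$ from $A$ to $B$, we see that
\begin{equation}\label{F-1.2}
|du_D(H)|\le\|H\|_D\ \mbox{ for all $D,H$}
\quad\Longrightarrow\quad|u(A)-u(B)|\le\delta_\phi(A,B).
\end{equation}

\section{The completeness theorem}

\begin{thm}\label{T-2.1}{\rm(Hiai and Petz)}\enspace
For $\phi=M^\theta$ with $M\in\MM_0$ and $\theta\in\bR$, completeness of $(\bP_n,K^\phi)$
is equivalent to $\theta=2$. In that case every two points of $\bP_n$ are joined by a
geodesic shortest curve.
\end{thm}

\begin{proof}
Let $\theta=2$ and put $w(D):=\Tr(D+D^{-1})=\sum_i(\lambda_i+\lambda_i^{-1})$. Since
$\phi(x,x)=x^2$, a single term of \eqref{F-1.1} gives $|H_{ii}|/\lambda_i\le\|H\|_D$.
Therefore
\begin{equation}\label{F-2.1}
|dw_D(H)|=|\Tr(H-D^{-1}HD^{-1})|
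=\bigg|\sum_{i=1}^n(\lambda_i-\lambda_i^{-1})\frac{H_{ii}}{\lambda_i}\bigg|
\le w(D)\,\|H\|_D,
\end{equation}
and \eqref{F-1.2} applied to $u=\log w$ yields
$$
|\log w(A)-\log w(B)|\le\delta_\phi(A,B).
$$
Thus $w$ is bounded by some constant $C$ on any given Cauchy sequence, and the sequence lies
in the compact convex set $Q:=\{D\in\bH_n:C^{-1}I\le D\le CI\}$. On $Q$ we have
$M(\lambda_i,\lambda_j)\ge C^{-1}$, so straight segments give
$\delta_\phi(A,B)\le C\|A-B\|_\HS$ there. Hence a subsequence converges with respect to
$\delta_\phi$, and so does the whole Cauchy sequence. Shortest curves exist by (B).

Let $\theta\ne2$. By \eqref{F-1.1} and the homogeneity of $M$ we have
$\|cH\|_{cD}=c^{1-\theta/2}\|H\|_D$ for $c>0$, so that
$$
\delta_\phi(cA,cB)=c^{1-\theta/2}\,\delta_\phi(A,B).
$$
Choose $c$ with $c^{1-\theta/2}=1/2$. Then $A\mapsto cA$ is a strict contraction of the
metric space $(\bP_n,\delta_\phi)$ without a fixed point. By Banach's fixed point theorem
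the space is not complete.
\end{proof}

The second half is the usual fixed point argument for homotheties (cf.\
\cite[Chapter VI, \S3]{KN}), and this direction was short in \cite{HP1} too. The
simplification is in the first half. In \eqref{F-2.1} the derivative is taken before a basis
is chosen, so only one fixed matrix is diagonalized and multiple eigenvalues need no
attention. Neither a distance formula nor the derivative of the matrix exponential is used.

The proof of \cite[Lemma 3.2]{HP1} works instead with a diagonalization of a curve that is
$C^1$ outside a countable set. The following variant of Rellich's example (see
\cite[Chapter II, \S5]{Ka}) shows that there need not be one.

\begin{example}\label{E-2.2}{\rm
Let $S,T\in\bH_2$ be two different Pauli matrices. Take smooth functions
$a,b:[0,1]\to[0,1)$ such that $a$ is positive exactly on the intervals removed at the odd
steps in the construction of the Cantor set, and $b$ exactly on those removed at the even
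steps. Then
$$
\gamma(t):=I+a(t)S+b(t)T
$$
is a smooth curve in $\bP_2$. Let $U(t)$ be unitaries diagonalizing $\gamma(t)$. Intervals
of both kinds accumulate at each point $t_0$ of the Cantor set. If $U$ were continuous at
$t_0$, then $U(t_0)$ would diagonalize both $S$ and $T$, which do not commute. So $U$ is
discontinuous at uncountably many points.
}\end{example}

The lemma of Hiai and Petz is nevertheless true. Their argument needs one more step, such as
an approximation by real analytic curves. The next section recovers the lemma in another
way.

\section{The case of a general kernel}

Only the values $\phi(x,x)$ entered \eqref{F-2.1}. This suggests dropping the mean
altogether. For an arbitrary kernel $\phi$ define the strictly increasing function
\begin{equation}\label{F-3.1}
F(x):=\int_1^x\frac{ds}{\sqrt{\phi(s,s)}},\qquad x>0.
\end{equation}
From here on we use the Daleckii-Krein formula \cite[Theorem V.3.3]{Bh}: for smooth
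$f:(0,\infty)\to\bR$ the map $D\mapsto f(D)$ is $C^1$, and its derivative at $D$ is
\begin{equation}\label{F-3.2}
H\longmapsto\bigl[f^{[1]}(\lambda_i,\lambda_j)H_{ij}\bigr]_{ij},
\end{equation}
where $f^{[1]}(x,y):=(f(x)-f(y))/(x-y)$ for $x\ne y$ and $f^{[1]}(x,x):=f'(x)$.

\begin{thm}\label{T-3.1}
For every kernel $\phi$ the following hold:
\begin{itemize}
\item[\rm(1)] $\delta_\phi(I,A)=\|F(A)\|_\HS$ for all $A\in\bP_n$.
\item[\rm(2)] $(\bP_n,K^\phi)$ is complete if and only if
$$
\int_0^1\frac{dx}{\sqrt{\phi(x,x)}}=\int_1^\infty\frac{dx}{\sqrt{\phi(x,x)}}=\infty.
$$
\end{itemize}
\end{thm}

\begin{proof}
(1)\enspace
For $\eps>0$ let $u(D):=(\eps+\Tr F(D)^2)^{1/2}$. By \eqref{F-3.2} for $f=F^2$, the Schwarz
inequality and \eqref{F-1.1},
$$
|du_D(H)|=\frac1{u(D)}\bigg|\sum_{i=1}^nF(\lambda_i)
\frac{H_{ii}}{\sqrt{\phi(\lambda_i,\lambda_i)}}\bigg|\le\|H\|_D.
$$
Applying \eqref{F-1.2} and letting $\eps\searrow0$, we get
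$\|F(A)\|_\HS\le\delta_\phi(I,A)$. The range of $F$ is an interval containing $0$, so
$\gamma(t):=F^{-1}(tF(A))$, $0\le t\le1$, is a smooth curve from $I$ to $A$. It is diagonal
in a fixed eigenbasis of $A$, and by \eqref{F-1.1} it has the constant speed
$\|F(A)\|_\HS$. This gives the opposite inequality.

(2)\enspace
If both integrals diverge, then $F$ maps $(0,\infty)$ onto $\bR$. By (1), a Cauchy sequence
stays in the compact set $\{D:F^{-1}(-R)I\le D\le F^{-1}(R)I\}$ for some $R>0$, so it
converges by (A). For the converse, the segment from $xI$ to $yI$ has length
$\sqrt n\,|F(x)-F(y)|$. If one of the integrals is finite, then $\{k^{-1}I\}_{k\ge1}$ or
$\{kI\}_{k\ge1}$ is therefore Cauchy, and by (A) it has no limit in $\bP_n$.
\end{proof}

For $\phi=M^2$ we have $F=\log$, and (1) is \cite[Lemma 3.2]{HP1}. For the other powers of
a mean, (1) is contained in \cite[Proposition 3.4]{Na}, the corrected form of
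\cite[Theorem 1.1]{HP2}.

\section{Pull-back metrics and dilations}

Finally we turn to \cite[Theorems 2.1 and 3.3]{HP1}. Let $n\ge2$ and $\phi=M^\theta$ with
$M\in\MM_0$, and put $r:=1-\theta/2$. Then \eqref{F-3.1} is $F(x)=(x^r-1)/r$, or
$F(x)=\log x$ if $r=0$. Uniqueness of curves is understood up to parametrization. As in
\cite{HP1}, we quote from \cite{BH} that the unique shortest curve from $A$ to $B$ in
$(\bP_n,g)$ is $A\,\#_t\,B:=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$, $0\le t\le1$, and that
its length is $\|\log(A^{-1/2}BA^{-1/2})\|_\HS$.

\begin{thm}\label{T-4.1}{\rm(Hiai and Petz)}\enspace
Let $G:(0,\infty)\to\bR$ be smooth with nowhere vanishing derivative.
\begin{itemize}
\item[\rm(1)] The map $D\mapsto G(D)$ pulls the Euclidean metric back to $K^\phi$ if and
only if $G=\pm F+\mathrm{const}$ and $\phi=(F^{[1]})^{-2}$. Then
$F^{-1}((1-t)F(A)+tF(B))$ is the unique shortest curve from $A$ to $B$, and
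$\delta_\phi(A,B)=\|F(A)-F(B)\|_\HS$.
\item[\rm(2)] Let $G>0$ and $\alpha>0$. The map $D\mapsto G(D)$ pulls $g$ back to
$\alpha^2K^\phi$ if and only if $\theta=2$, $\alpha\le2$, $G(x)=cx^{\pm\alpha}$ with $c>0$,
and
\begin{equation}\label{F-4.1}
M(x,y)=\alpha(xy)^{\alpha/2}\frac{x-y}{x^\alpha-y^\alpha},\qquad x\ne y.
\end{equation}
Then $(A^\alpha\,\#_t\,B^\alpha)^{1/\alpha}$ is the unique shortest curve from $A$ to $B$,
and
$$
\delta_\phi(A,B)=\alpha^{-1}\|\log(A^{-\alpha/2}B^\alpha A^{-\alpha/2})\|_\HS.
$$
\end{itemize}
\end{thm}

\begin{proof}
A metric \eqref{F-1.1} determines its kernel: take $D=\diag(x,y,1,\dots,1)$ and let
$H_{12}=H_{21}=1$ be the only non-zero entries of $H$.

(1)\enspace
By \eqref{F-3.2} the condition on the pull-back is $|G^{[1]}|=\phi^{-1/2}$. For $x=y$ it
says $G'=\pm F'$, and the equivalence follows. The image $F(\bP_n)$ consists of the
Hermitian matrices with spectrum in an interval. It is convex, so the shortest curves are
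the preimages of segments.

(2)\enspace
The kernel of $g$ is $xy$, so the condition is now
$$
\frac{|G^{[1]}(x,y)|}{\sqrt{G(x)G(y)}}=\alpha M(x,y)^{-\theta/2},\qquad x,y>0.
$$
For $x=y$ it says $\log G=\pm\alpha F+\mathrm{const}$. Given this, the rest of the
condition is equivalent to
\begin{equation}\label{F-4.2}
2\sinh\Bigl(\frac\alpha2(F(x)-F(y))\Bigr)=\alpha(x-y)M(x,y)^{-\theta/2},\qquad x>y.
\end{equation}
The dilation $(x,y)\mapsto(tx,ty)$ multiplies both the argument of $\sinh$ and the
right-hand side by $t^r$. As $\sinh$ is not linear on $(0,\infty)$, this forces $r=0$. For
$r=0$ the two parts of the condition read $G(x)=cx^{\pm\alpha}$ and \eqref{F-4.1}. Since
$M(x,1)\ge1$ for $x\ge1$, letting $x\to\infty$ in \eqref{F-4.1} gives $\alpha\le2$. In this
case $D\mapsto D^\alpha$ is an isometry of $(\bP_n,\alpha^2K^\phi)$ onto $(\bP_n,g)$, which
gives the curve and the distance.
\end{proof}

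The argument for (1) is not new; it is the one indicated in \cite{HP1} after the second
proof of Theorem 2.1 there. In (2) the dilation replaces three separate asymptotic arguments,
for $\theta<0$, $0\le\theta<2$ and $\theta>2$. The arXiv version of \cite{HP1} states (2)
with $\alpha K^\phi$ and $cx^\alpha$. Its proof multiplies lengths by $\alpha$, which
corresponds to $\alpha^2K^\phi$, and the solutions $cx^{-\alpha}$ appear because inversion
preserves $g$.

\end{document}
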